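\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\del}{\partial}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\Bn}{\mathsf{B}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\tr}{{\rm tr}\,}

\title{Universal Logarithms in the Spectrum of Effective String Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the closed effective string in $D$ dimensions to all orders in the inverse of its length $R$. On every level we bound the power of $\log R$ at each order of the effective Hamiltonian and find the coefficient of the highest allowed power. At alternate orders this coefficient is universal. The ground state energy has no logarithm before $R^{-17}$, where a universal one appears for $D>4$. For $D=4$ we determine this energy through $R^{-17}$ in terms of four parameters. Its first logarithm is at $R^{-21}$, with a coefficient which is positive for all values of the Wilson coefficients.
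\end{abstract}

\section{Introduction}

How much of the spectrum of a long flux tube is fixed by symmetry is an old question in the study of confinement. The tube is described by its $D-2$ transverse fluctuations, for which Polchinski and Strominger gave a covariant action in any dimension \cite{ps91}. Poincar\'e invariance enforces the Nambu-Goto spectrum through order $R^{-3}$ \cite{lw04,d04}. A universal deviation proportional to $D-26$ appears in excited levels at $R^{-5}$, and free parameters enter at $R^{-7}$ \cite{ak09,afk11,dfg12,ak13}. The ground state energy at that order was found for any $D$ in \cite{boot}. For $D=3$, lattice fits use an expression through $R^{-11}$ obtained from the thermodynamic Bethe ansatz (TBA) \cite{bc23}. The TBA cannot be used to arbitrary order because the worldsheet theory has particle production \cite{cooper,chen}; an approach which avoids it is developed in \cite{beg24}. Worldsheet amplitudes also contain logarithms. The first few were found in \cite{cd16,boot}, and leading logarithms of two-body amplitudes have been summed in related $O(N)$ models \cite{lpss}. We know of no calculation of a logarithmic term in the spectrum.

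We obtain such terms to all orders, without assuming integrability of the string. For every level, the highest allowed logarithms in the effective Hamiltonian are given by (\ref{even}) and (\ref{odd}). In the ground state the first two possible powers of the logarithm cancel at each order, and what remains at the orders $R^{-4m-1}$ is the universal series (\ref{tower}). For $D=4$ that series vanishes. In this case we find the ground state energy through $R^{-17}$, equation (\ref{four}), and its first logarithm, equation (\ref{fourlog}). Because of particle production, no choice of Wilson coefficients can remove this logarithm.

\section{Effective String Model}

We set the tension to one and write $N=D-2$ and $\beta=(26-D)/12$. The string winds a circle of circumference $R$, and its only massless fields are the $N$ transverse coordinates. The transverse symmetry is $O(N)$, including reflections. All statements refer to the asymptotic expansion at large $R$.

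The Nambu-Goto interactions can be treated exactly. As explained in \cite{chen}, the worldsheet theory is the $T\bar T$ deformation \cite{sz16,cnst16} of a local `undressed' theory of $N$ bosons with no four-derivative interaction. Whether or not this theory is integrable, its energies flow according to
\be
\del_\xi\cE=\tfrac12\left(\cE\,\del_R\cE+P^2/R\right),
\ee
where $P$ is the momentum along the string. The undressed theory is at $\xi=0$ and the physical energy is $E=R+\cE$ at $\xi=1$.

We write the undressed energy on a circle of radius $r$ as $(h+\bar h+\cH)/r$. Here $h$ and $\bar h$ are the free left and right-moving energies, and $\cH$ is a matrix on each level which depends on $t=2\pi r^2$. Along the characteristics $dR/d\xi=-\cE/2$ the quantities $RP$, $R\cE+\frac\xi2(\cE^2-P^2)$ and $(R+\frac\xi2\cE)^2-\frac14\xi^2P^2$ are constant. Hence, for each eigenvalue of $\cH$,
\be
E^2=R^2+P^2+4\pi\left(h+\bar h+\cH(t)\right),\qquad 8\pi t=(E+R)^2-P^2. \label{shell}
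\ee
The Nambu-Goto spectrum is $\cH=0$. A term $\cH_w t^{-w}$ first contributes to $E$ as $(2\pi)^{w+1}\cH_wR^{-2w-1}$.

We compute $\cH$ on the unit cylinder $u=\tau+i\sigma$. The left-moving currents are $J^i=\sum J^i_me^{-mu}$, with $[J^i_m,J^j_n]=m\delta^{ij}\delta_{m,-n}$ and $J_0=v$. At level $n$ we have $h=n+\frac12v^2+h_0$, where $h_0=-N/24$. A bar denotes the right-moving counterpart of any quantity, and $v=\bar v=0$ unless stated otherwise. The most general interaction is
\be
\int\frac{d\tau d\sigma}{2\pi}\sum_{w\ge2}t^{-w}\lambda_w,\qquad \lambda_w=\sum A(u)\bar A(\bar u),
\ee
where $A$ is a polynomial of dimension $w+1$ in $J$ and its derivatives, and likewise $\bar A$. We call $w$ the weight, and usually absorb $t^{-w}$ into the coupling. At first order $\cH$ is the sum of the products $A_0\bar A_0$ of zero modes. A total derivative can be dropped at the price of changing couplings of higher weight.

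We write the singular part of the operator product as $A(u)B(0)\sim\sum_{k\ge0}(A_{(k)}B)(0)/u^{k+1}$. The operator $[A,B]\equiv A_{(0)}B$ has zero mode $[A_0,B_0]$. Two facts about expectation values in the state $n=0$ will be used repeatedly:
\be
\vev{[A,B]}=0,\qquad\qquad \vev A=0\quad\text{for even weight and } v=0. \label{facts}
\ee
The first holds because this state is an eigenvector of every zero mode. The second follows from Wick's theorem, since the propagator is even in $u$. We also define
\be
\kappa(A,B)=\vev{A_{(1)}B},
\ee
which is the term linear in $m$ in $\vev{[A_m,B_{-m}]}$. This form is symmetric and vanishes on total derivatives. Since $A_{(0)}$ acts as a derivation, (\ref{facts}) shows that $\kappa([A,B],C)$ is totally antisymmetric. For two couplings $\lambda=\sum A\bar A$ and $\mu=\sum B\bar B$ we put
\be
\lambda\circ\mu=\sum[A,B]\,[\bar A,\bar B],\qquad(\lambda,\mu)=\sum\kappa(A,B)\,\kappa(\bar A,\bar B).
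\ee

The quadratic operators $Q_w[M]$ have modes $\frac12\sum_k(k-\frac m2)^{w-1}J_{m-k}\cdot MJ_k$. The matrix $M$ is symmetric for odd $w$ and antisymmetric for even $w$. The zero mode is $\sum_{k>0}k^w\cN_k[M]+\frac12\zeta(-w)\tr M$, with $\cN_k[M]=J_{-k}\cdot MJ_k/k$. Up to total derivatives,
\be
\big[Q_w[M],Q_{w'}[M']\big]=Q_{w+w'}\big[[M,M']\big],\qquad
\kappa\big(Q_w[M],Q_{w'}[M']\big)=-\tfrac12\Bn_{w+w'}\tr MM', \label{quad}
\ee
where $\Bn_w$ is a Bernoulli number. The second formula is the term linear in $m$ in the double contraction $\frac12\tr MM'\sum_{k=0}^{m-1}k(m-k)(k-\frac m2)^{w+w'-2}$.

Let $M^a$ and $\Sigma^\alpha$ be Hermitian bases of the antisymmetric and the symmetric traceless matrices, with $\tr M^aM^b=2\delta^{ab}$ and $\tr\Sigma^\alpha\Sigma^\beta=2\delta^{\alpha\beta}$. We abbreviate $Q^a_w=Q_w[M^a]$, $S^\alpha_w=Q_w[\Sigma^\alpha]$ and $I_w=\vev{Q_w[1]}$, so that
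\be
I_1=h_0,\qquad I_3=\frac N{240},\qquad I_5=-\frac N{504},\qquad I_7=\frac N{480}.
\ee

We impose Poincar\'e invariance through the relativistic dispersion relation, in the spirit of \cite{lw04,meyer}. Let the string wind the vector $W=(0,R,W_\perp)$ with momentum $p=(E,P,p_\perp)$. The transverse parts of $p+W$ and $p-W$ are $\sqrt{4\pi}\,v$ and $\sqrt{4\pi}\,\bar v$, and $RP=2\pi(\bar h-h)$. Equation (\ref{shell}) then gives $p\cdot W=2\pi(\bar n-n)$ and
\be
-p^2-W^2=4\pi(n+\bar n+2h_0+\cH),\qquad -p^2+W^2=4\pi Z,
\ee
where
\be
Z=t-v\cdot\bar v+\frac1t\left(h+\tfrac12\cH\right)\left(\bar h+\tfrac12\cH\right). \label{Z}
\ee
On a given level the mass can depend only on $W^2$. Therefore {\sl each eigenvalue of $\cH$ depends on $t$, $v$ and $\bar v$ only through $Z$}. In particular its leading term is independent of $v$ and $\bar v$.

This restricts the lowest couplings. Up to total derivatives the operators of weight two are $Q_2^a$ and $J^iJ^jJ^k$. A product of two cubic ones would make the leading term on the level $(n,\bar n)=(0,0)$ depend on $v$, so only $Q_2^a\bar Q_2^a$ is allowed. This vanishes when $n=0$, so on the levels $(0,0)$ and $(0,1)$ the leading term has weight three.

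The operators of weight three are $Q_3[M]$, $J^iJ^j\del J^k$ and $J^iJ^jJ^kJ^l$. A product of two quartic ones would give a term of order $v^4\bar v^4$ on the level $(0,0)$. A quartic one times a quadratic one would give a non-zero Hermitian matrix of order $v^4$ on the level $(0,1)$. Both are excluded, as is the mirror image of the second. Since $-1\in O(N)$, a cubic operator pairs only with another cubic one. We are left with
\be
\lambda_2=g\,Q_2^a\bar Q_2^a,\qquad \lambda_3=a\,Q_3[1]\bar Q_3[1]+b\,S_3^\alpha\bar S_3^\alpha+\lambda_3^c , \label{low}
\ee
where $\lambda_3^c$ is cubic on both sides.

The coefficients are fixed by known amplitudes. The two-body phase shift is \cite{dfg12,boot}
\be
2\delta=\frac s4-\frac{\beta s^2}{32\pi}(\Pi-K)+s^3\big[\alpha_3+\beta_3(1-\Pi-K)\big]+\dots,
\ee
where $\Pi$ exchanges the two indices and $K$ contracts them. We have $M^a\otimes M^a=\Pi-K$ and $\Sigma^\alpha\otimes\Sigma^\alpha=\Pi+K-2/N$. A pair of quanta with mode numbers $k$ and $l$ has $s=8\pi kl/t$, and shifts $\cH$ by $-(2\delta-s/4)/\pi$. Thus
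\be
g=2\beta,\qquad a=-512\pi^2\Big(\alpha_3+\frac{N-2}N\beta_3\Big),\qquad b=512\pi^2\beta_3.
\ee
The remaining coupling is the universal six-point vertex, equation (24) of \cite{cooper}, which in our normalisation is
\be
\lambda_3^c=-\beta\,\del J\cdot\bar\del\bar J\left[(J\cdot\bar J)^2-\tfrac12J^2\bar J^2\right]. \label{six}
\ee

\section{Logarithms in the Spectrum}

Logarithms of $t$ arise from the running of the couplings. At second order only the $|u|^{-2}$ term of the operator product gives a logarithmic divergence after the angular integration. With $L=\frac12\log t$ we find
\be
\frac{d\lambda}{dL}=V(\lambda)=-\tfrac12\,\lambda\circ\lambda+O(\lambda^3). \label{flow}
\ee
This is the familiar one-loop flow of current-current interactions \cite{kutasov,glm}, with the Lie algebra of all chiral charges in place of the current algebra. Weights add in every term of $V$, by dimensional analysis. In terms of couplings at a fixed scale,
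\be
\cH(\lambda,L)=\exp\left(L\,V\cdot\del_\lambda\right)\cH(\lambda,0). \label{rg}
\ee

Each factor of $V\cdot\del_\lambda$ raises the order in the couplings by at least one. The coefficient of $L^j$ therefore begins at order $j+1$, and its first term comes from the one-loop flow inserted in the first order Hamiltonian. Every coupling has weight at least two, so
\be
\deg_L\cH_w\le\lfloor w/2\rfloor-1 .
\ee
The highest power is built from $\lambda_2$ alone if $w$ is even. If $w$ is odd it contains in addition one factor of $\lambda_3$.

By (\ref{quad}) the flow closes on the couplings $\sum g_wQ^a_w\bar Q^a_w+\sum b_wS^\alpha_w\bar S^\alpha_w$, to first order in the $b_w$, and $Q_3[1]$ commutes with all of them. The Casimirs of the adjoint and the symmetric traceless representations are $2(N-2)$ and $2N$. The series $g(x)=\sum g_wx^w$ and $b(x)=\sum b_wx^w$ thus obey
\be
\frac{dg(x)}{dL}=(N-2)\,g(x)^2,\qquad\frac{db(x)}{dL}=2N\,g(x)\,b(x),
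\ee
with solutions
\be
g(x)=\frac{2\beta x^2}{1-2\beta(N-2)x^2L},\qquad b(x)=bx^3\left(1-2\beta(N-2)x^2L\right)^{-2N/(N-2)}. \label{run}
\ee
As a check, put $x=s/8\pi$ and $L=-\frac12\log s$. These series then reproduce the $s^4\log s$, $s^5\log s$ and $s^6\log^2s$ terms of the phase shifts in appendix A of \cite{boot}.

On any level, the highest allowed logarithms at all even weights are therefore generated by
\be
\cH_{\rm even}=\sum_{k,l>0}\frac{2\beta k^2l^2}{t^2-2\beta(N-2)k^2l^2L}\;\cN_k[M^a]\,\bar\cN_l[M^a]. \label{even}
\ee
The sum is finite on each level and contains no free parameter. The term without $L$ is the known $R^{-5}$ splitting, and the others have the form $R^{-4j-5}\log^jR$. At odd weights,
\be
\cH_{\rm odd}=\frac a{t^3}\,Q_3[1]_0\,\bar Q_3[1]_0+\sum_{k,l>0}b\!\left(\frac{kl}t\right)\cN_k[\Sigma^\alpha]\,\bar\cN_l[\Sigma^\alpha]+\sum_{j\ge0}\frac{L^j}{t^{2j+3}}\,(\mu_j)_0, \label{odd}
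\ee
where $b(x)$ is the series (\ref{run}). The $\mu_j$ are universal and cubic on both sides. They are fixed by (\ref{flow}),
\be
\mu_0=\lambda_3^c,\qquad j\mu_j=-\sum_{i=0}^{j-1}(2\beta)^{i+1}(N-2)^i\,\big(Q^a_{2i+2}\bar Q^a_{2i+2}\big)\circ\mu_{j-1-i}. \label{mu}
\ee

On the level $(1,1)$ the $\mu_j$ vanish and $O(N)$ symmetry diagonalises $\cH$. For example, (\ref{even}) becomes $2\beta\,\Omega/(t^2-2\beta(N-2)L)$, where $\Omega=1,-1,1-N$ for the symmetric, antisymmetric and singlet states.

\section{Ground State Energy}

By (\ref{facts}), all the logarithms just found vanish in the ground state. To find the surviving ones we compute its energy through third order for arbitrary couplings,
\be
\cH=\vev\lambda-\frac12\int\vev{\lambda\lambda}_c+\frac16\iint\vev{\lambda\lambda\lambda}_c+\dots .
\ee
Each integral has measure $d\tau d\sigma/2\pi$. We perform them one at a time, removing discs of radius $\epsilon$ around the other insertions and discarding powers of $\epsilon$. This prescription is local and rotation invariant, so any other choice differs from it by a redefinition of the couplings. Logarithms of $t$ appear exactly when logarithms of $\epsilon$ do.

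The integrals can be done with Stokes' theorem, as in \cite{dijk,lz20}. For a function $\Psi$ on the cylinder,
\be
\int\del\Psi=\tfrac12\big[\Psi\big]^{\tau=\infty}_{\tau=-\infty}-\tfrac12\sum_j\Psi^{(j)}_{0,-1}, \label{stokes}
\ee
where $\Psi^{(j)}_{0,-1}$ is the coefficient of $(u-u_j)^0(\bar u-\bar u_j)^{-1}$ at the singular point $u_j$. We shall need
\be
\ell(u)=\log\left|2\sinh\tfrac u2\right|^2,\qquad G_0=\del\ell=\tfrac12\coth\tfrac u2,\qquad G_k=-\tfrac1k\del G_{k-1}.
\ee
We define $d_k$ by $\log(\frac2u\sinh\frac u2)=\sum d_ku^k$. It vanishes for odd $k$, and the constant term of $G_{k-1}$ at $u=0$ is $-kd_k$. Chiral correlators obey the cylinder form of Zhu's recursion \cite{zhu},
\be
\Big\langle A(u)\prod_jB_j(u_j)\Big\rangle=\vev A\Big\langle\prod_jB_j(u_j)\Big\rangle+\sum_{j,k}G_k(u-u_j)\big\langle\cdots(A_{(k)}B_j)(u_j)\cdots\big\rangle . \label{zhu}
\ee
Indeed, the residues sum to zero, and the two sides have the same poles and the same limits at $\tau=\pm\infty$. In particular, by (\ref{facts}), {\sl no two-point function has a simple pole}.

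For $k,l\ge1$, equation (\ref{stokes}) gives $\int G_k\bar G_l=0$ and $\int G_k=-\frac12\delta_{k,1}$. The second order term is therefore
\be
\cH^{(2)}=\tfrac14\left[\kappa(X,X)+\kappa(\bar X,\bar X)\right],\qquad X=\sum A\vev{\bar A},\quad\bar X=\sum\vev A\bar A . \label{second}
\ee
It has no logarithm, and only couplings with an expectation value on at least one side contribute.

At third order we place $A\bar A$, $B\bar B$ and $C\bar C$ at $u$, $y$ and $0$. Define
\be
\phi_k(y)=\vev{(A_{(k)}B)(y)\,C(0)},\qquad\psi_k(y)=\vev{B(y)\,(A_{(k)}C)(0)},\qquad\phi=\phi_0=-\psi_0 .
\ee
By (\ref{zhu}) the left three-point function is $\vev A\vev{B(y)C(0)}+\omega(u)$, where $\omega=\del\eta$ and
\be
\eta=\phi\,\big[\ell(u-y)-\ell(u)\big]-\sum_{k\ge1}\frac1k\big[\phi_kG_{k-1}(u-y)+\psi_kG_{k-1}(u)\big].
\ee
The function $\omega$ vanishes at infinity. Applying (\ref{stokes}) to $\eta$ and to $\eta\bar\omega$, we get
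\begin{align}
\int_u\omega&=-\tfrac12(\phi_1+\psi_1)-\phi\,{\rm Re}\,y, \label{int1}\\
\int_u\omega\bar\omega&=\phi\bar\phi\,\big[\ell(y)-\log\epsilon^2\big]-\tfrac12\big(\bar\phi\,\Theta+\phi\,\bar\Theta\big), \label{int2}
\end{align}
with the meromorphic function
\be
\Theta(y)=\sum_{k\ge1}\Big[d_k(\phi_k-\psi_k)+\frac1kG_{k-1}(y)\big((-1)^k\phi_k-\psi_k\big)\Big].
\ee
The connected correlator consists of $\omega\bar\omega$, of $\vev A\vev{BC}\bar\omega$ and its mirror image, and of subtractions which are constant in $y$ after the $u$ integration.

It remains to integrate over $y$. From (\ref{zhu}) and (\ref{facts}),
\be
\phi=\del\Phi,\qquad\Phi=-\sum_{k\ge1}\frac{c_k}kG_{k-1},\qquad c_k=\vev{[A,B]_{(k)}C}.
\ee
Hence $\int\phi\bar\phi=0$, and the explicit $\log\epsilon$ in (\ref{int2}) drops out. A new logarithm would need a term $y^{-1}\bar y^{-1}$ in the integrand. Near $y=0$ each term is a function of $y$ times a function of $\bar y$, possibly multiplied by $\log|y|^2$. By (\ref{int1}) and (\ref{int2}), one of the two functions is always a two-point function, which has no simple pole. Thus {\sl the ground state energy has no logarithm through third order, whatever the couplings}.

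We need the value of the third order term when all six chiral operators have zero expectation value and the total weight is even. The integrand is then just (\ref{int2}), and $\Theta$ vanishes at infinity. Moreover $c_k=0$ for even $k$, by (\ref{facts}). The constant term of $\Phi$, which is $\sum d_kc_k$, therefore vanishes, and so does that of $\bar\Phi$. This removes all contributions of the small circle in the following integrations by parts. We find $\int\bar\phi\Theta=\int\phi\bar\Theta=0$ and
\be
\int\phi\bar\phi\,\ell=-\int\Phi\bar\phi\,G_0=-\tfrac12\big[\Phi\bar\Phi G_0\big]_{-\infty}^{\infty}=-\tfrac18c_1\bar c_1 .
\ee
Since $c_1=\kappa([A,B],C)$, for such couplings
\be
\cH^{(3)}=-\tfrac1{48}\,(\lambda,\lambda\circ\lambda). \label{third}
\ee
The same formula applies to the marginal perturbation $\lambda J^a\bar J^a$ of the $SU(2)_1$ model. There (\ref{flow}) reads $d\lambda/dL=\lambda^2$, and (\ref{third}) gives the known effective central charge $1-\frac38\lambda^3$ \cite{cardy,agsz}.

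The logarithms now follow from (\ref{rg}). Since $\del_L\cH$ begins at fourth order, the coefficient of $L^j$ begins at order $j+3$ for $j\ge1$. In the ground state, therefore, there is no logarithm for $w<8$, and
\be
\deg_L\cH_w\le\lfloor w/2\rfloor-3\qquad(w\ge6). \label{deg0}
\ee
Consider the fourth order term of $\del_L\cH=V\cdot\del_\lambda\cH$, for four couplings with zero expectation values and even total weight. The three-loop flow acting on $\cH^{(1)}$ gives zero by (\ref{facts}). The two-loop flow acting on $\cH^{(2)}$ gives zero by (\ref{second}), since the other coupling has no expectation value. Only the one-loop flow acting on (\ref{third}) remains, so
\be
\del_L\cH^{(4)}=\tfrac1{32}\,(\lambda\circ\lambda,\lambda\circ\lambda). \label{fourth}
\ee

For $w=2m\ge8$, the highest power in (\ref{deg0}) is built from $\lambda_2$ alone. It is thus obtained by inserting the running coupling $g(x)$ into (\ref{third}). By (\ref{quad}) this gives $\frac1{48}N(N-1)(N-2)\Bn_{2m}^2$ times the coefficient of $x^{2m}$ in $g(x)^3$. Lower weights have fewer logarithms, so solving (\ref{shell}) does not alter this term. For every $m\ge4$, the highest logarithm at order $R^{-4m-1}$ in the ground state energy is
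\be
\frac{(m-1)(m-2)}{96}\,(D-2)(D-3)(D-4)^{m-2}\left(\frac{26-D}6\right)^m\Bn_{2m}^2\,\frac{(2\pi)^{2m+1}\log^{m-3}R}{R^{4m+1}}. \label{tower}
\ee
For $D>4$ and $D\neq26$ the first logarithm is the term $m=4$. Its coefficient is universal and non-zero.

The same formulae determine the terms without logarithms. In the ground state $\cH$ is a function $F(Z)$, and
\be
E_0^2=R^2-\frac{\pi N}3+4\pi F(Z),\qquad Z=\frac{E_0^2+R^2}{4\pi}. \label{F}
\ee
First order terms contribute only at odd weight. By (\ref{second}), higher order terms begin at weight six. Hence
\be
F=\frac{f_3}{Z^3}+\frac{f_5}{Z^5}+\frac{f_6}{Z^6}+\frac{f_7}{Z^7}+\dots,\qquad f_3=aI_3^2 ,
\ee
and $f_3$ reproduces the $R^{-7}$ term of \cite{boot}. We leave $f_5$ and $f_7$ as free parameters, since new Wilson coefficients contribute to them. At weight three, $X_3=(f_3/I_3)Q_3[1]$. From (\ref{quad}), $\kappa(Q_w[1],Q_{w'}[1])=(w+w')I_{w+w'-1}$. Equations (\ref{second}) and (\ref{third}) then fix the $R^{-13}$ term in any dimension,
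\be
f_6=-\frac{2400}{7N}f_3^2+\frac{N(N-1)(N-2)}{10584}\,\beta^3 . \label{f6}
\ee

\section{Four Dimensions}

For $N=2$ there is a single generator $M$, so $\lambda_2\circ\lambda_2=0$ and the logarithms in (\ref{even}) and (\ref{tower}) vanish. In the helicity basis $J^\pm=(J^1\pm iJ^2)/\sqrt2$ we have $[(Q_2)_0,J^\pm_k]=\pm k^2J^\pm_k$. Up to total derivatives the vertex (\ref{six}) becomes
\be
\lambda^c_3=2g\,(U_0^+\bar U_0^-+U_0^-\bar U_0^+),\qquad U_0^\pm=\mp\tfrac12(J^\pm)^2\del J^\mp .
\ee
Its coefficient can be checked independently. The zero mode of $U_0^\pm$ contains $v^\pm(Q_2)_0$, so $\lambda_3^c$ contains $2g\,v\cdot\bar v\,Q_2\bar Q_2$. This is exactly what is needed to turn $g/t^2$ into $g/Z^2$.

Let $U_j^\pm$ be obtained by applying $\pm[Q_2,\,\cdot\,]$ to $U_0^\pm$ a total of $j$ times. Each application to $U_0^+$ gives a factor $k_1^2+k_2^2-k_3^2$ in its mode expansion, and this equals $-2k_1k_2$ up to a total derivative. We may thus take
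\be
(U_j^+)_m=\tfrac12\sum_{k_1+k_2+k_3=m}k_3(-2k_1k_2)^jJ^+_{k_1}J^+_{k_2}J^-_{k_3},\qquad (U_j^-)_{-m}=(U_j^+)_m^\dagger .
\ee
The solutions of (\ref{run}) and (\ref{mu}) are now
\be
b(x)=bx^3e^{4gx^2L},\qquad\mu_j=\frac{2g^{j+1}}{j!}\,(U_j^+\bar U_j^-+U_j^-\bar U_j^+).
\ee
For example, the splitting between the scalar and the pseudoscalar on the level $(1,1)$ begins with $4b(2\pi)^4R^{-7}$. Its first logarithm is this term multiplied by $\frac{176}3\pi^2R^{-4}\log R$.

For the ground state we need two values of $\kappa$. Self-contractions of the $U_j^\pm$ leave total derivatives, so only the triple contraction contributes. For positive $k_i$ summing to $m$,
\begin{align}
\sum k_1^2k_2^2k_3^3&=\frac{m^3(m^2-1)(m^2-4)(m^2+5)}{15120},\notag\\
\sum k_1^3k_2^3k_3^3&=\frac{m(m^2-1)(m^2-4)(m^6+5m^4+54m^2-80)}{184800}.
\end{align}
The required values are $-1$ and $2$ times the respective coefficients of $m$,
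\be
\kappa(U_0^-,U_1^+)=0,\qquad\kappa(U_1^-,U_1^+)=-\frac4{1155}.
\ee
Let $\lambda_3'$ denote the last two terms of $\lambda_3$ in (\ref{low}), which carry left-moving helicity. Then
\be
\lambda_2\circ\lambda_3'=-4gb\,S_5^\alpha\bar S_5^\alpha-2g^2(U_1^+\bar U_1^-+U_1^-\bar U_1^+).
\ee
Using $\Bn_8=-\frac1{30}$ and $\Bn_{10}=\frac5{66}$, we find
\be
(\lambda_3',\lambda_2\circ\lambda_3')=-\frac{2gb^2}{225},\qquad
(\lambda_2\circ\lambda_3',\lambda_2\circ\lambda_3')=8\left(\frac g{33}\right)^2\left[(5b)^2+\Big(\frac{4g}{35}\Big)^2\right]. \label{pairs}
\ee

Two further observations dispose of most other terms. First, the free theory and the regulator are invariant under $O(2)$ acting on $J$ alone. Rotations remove any term built from $\lambda_2$ and $a$ with a single factor of $\lambda_3'$. The reflection reverses $g$ and preserves $a$, so it removes any term built from $g$ and $a$ which is odd in $g$.

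Second, $g$ and $a$ are the leading couplings of an integrable deformation \cite{sz16}, whose two-body phase is diagonal in the helicity basis. We use this as an auxiliary theory only. Its ground state is given by TBA equations of the form \cite{dfg14,boot}
\be
\varepsilon_\pm(p)=p+\gamma_1\frac a{t^3}\,p^3\!\int_0^\infty\! dq\,q^2(\bar Y_++\bar Y_-)\pm\gamma_2\frac g{t^2}\,p^2\!\int_0^\infty\! dq\,q\,(\bar Y_+-\bar Y_-), \label{tba}
\ee
together with their mirror images. Here $\bar Y_\pm=\log(1-e^{-\bar\varepsilon_\pm(q)})$, and $\gamma_1,\gamma_2$ are numerical constants. Iteration from $\varepsilon_\pm=p$ preserves $\varepsilon_+=\varepsilon_-$. The ground state energy of the auxiliary theory is therefore independent of $g$ and is a power series in $a/t^3$.

We can now list the contributions at weight eight. The first order term vanishes, and at second order only the weights $(3,5)$ contribute. At third order the weights $(2,2,4)$ give zero by (\ref{third}), since $\lambda_2\circ\lambda_2=0$. Of the weights $(2,3,3)$ only the term with two factors of $\lambda_3'$ survives, and it equals
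\be
-\tfrac1{16}(\lambda_3',\lambda_2\circ\lambda_3')=\frac{gb^2}{1800}.
\ee
The last possibility is the term of fourth order in $\lambda_2$. It is the only possible contribution at this weight in the auxiliary theory with $a=0$, so it vanishes.

The $(3,5)$ term involves $X_5$, which includes multi-particle interactions. Poincar\'e invariance fixes the part that we need. Take $\bar v=0$ and $v$ arbitrary. Through weight five only the first order term contributes, because $\lambda_2$ has no expectation value for any $v$. Expanding $F(Z)$ with (\ref{Z}) gives
\be
\vev{X_5}=f_5-3h_0f_3\,h,\qquad h=h_0+\tfrac12v^2 . \label{X5}
\ee
The operator $X_5$ is an $O(N)$ singlet. Up to total derivatives it is a combination of $Q_5[1]$, $J^2(\del J)^2$, $(J\cdot\del J)^2$ and $(J^2)^3$. The last is absent because (\ref{X5}) has no $v^6$ term. Both quartic operators have expectation values proportional to $hI_3$.

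In a correlator with $Q_3[1]$, two currents of a quartic operator must be contracted with each other. A quartic operator with expectation value $hI_3$ then acts at $v=0$ as $h_0Q_3[1]+I_3Q_1[1]$. For our purposes, therefore,
\be
X_5\simeq\frac{f_5}{I_5}\,Q_5[1]-\frac{3h_0f_3}{I_3}\big(h_0Q_3[1]+I_3Q_1[1]\big),
\ee
and likewise for $\bar X_5$. The second order term at weight eight is
\be
\kappa(X_3,X_5)=\frac{8I_7}{I_3I_5}f_3f_5-\frac{18h_0^2I_5}{I_3^2}f_3^2-12h_0f_3^2 .
\ee
For $N=2$ the middle term is $-6h_0^2f_6$. On the other hand, expanding $F(Z)$ at $v=\bar v=0$ gives $\cH_8=f_8-6h_0^2f_6-3h_0f_3^2$, where $f_8$ is the coefficient of $Z^{-8}$. We solve for $f_8$ with $h_0=-\frac1{12}$ and $g=\frac{11}3$. The ground state energy in four dimensions, through $R^{-17}$, is then given by (\ref{F}) with
\be
F=\frac{f_3}{Z^3}+\frac{f_5}{Z^5}-\frac{1200}7\frac{f_3^2}{Z^6}+\frac{f_7}{Z^7}+\left(-1008f_3f_5+\frac34f_3^2+\frac{11}{5400}b^2\right)\frac1{Z^8}+\dots . \label{four}
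\ee
Here $f_3=-8\pi^2\alpha_3/225$, and $b=512\pi^2\beta_3$ is measured by the $R^{-7}$ splitting described above.

Finally we locate the first logarithm, which needs at least four couplings. At weight eight it is absent by (\ref{tower}). At weight nine the only candidate has weights $(2,2,2,3)$, and the $O(2)$ selection rules remove it. At weight ten they remove the term of fifth order in $g$, and the term with weights $(2,2,3,3)$ which is linear in $a$. The weights $(2,2,2,4)$ give no logarithm, by (\ref{fourth}) and $\lambda_2\circ\lambda_2=0$. The term $g^2a^2$ is then the only possible logarithm at this weight in the auxiliary theory, so it vanishes by (\ref{tba}).

There remains the term with two factors of $\lambda_2$ and two of $\lambda_3'$. By (\ref{fourth}) its logarithm has coefficient $\frac18(\lambda_2\circ\lambda_3',\lambda_2\circ\lambda_3')$, which was evaluated in (\ref{pairs}). The four-dimensional ground state energy is thus a power series through $R^{-19}$, and its first logarithm is
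\be
\frac1{81}\left[25\,b^2+\left(\frac{44}{105}\right)^2\right]\frac{(2\pi)^{11}\log R}{R^{21}} . \label{fourlog}
\ee
The second term in the bracket comes from the particle production vertex (\ref{six}), and is the same for every flux tube.

\section{Conclusion}

The universal part of the effective string spectrum does not end where free parameters begin. For $D>4$ and $D\ne26$, the Polchinski-Strominger coupling alone fixes the highest logarithm at infinitely many orders, both in the Hamiltonian of the excited levels and in the ground state energy. At the remaining orders, the highest logarithms in the Hamiltonian need only one further parameter, $\beta_3$. In four dimensions the $R^{-13}$ and $R^{-17}$ terms of the ground state energy are fixed by lower order data. The positive coefficient in (\ref{fourlog}) shows that this energy is never a pure power series in $1/R$.

We have treated only closed strings with no massless modes beyond the transverse coordinates. In four dimensions the highest allowed logarithms at even weight vanish, and we have not found the next ones for excited levels. In three dimensions every coupling has weight at least three, so our argument excludes logarithms in the ground state before $R^{-25}$, but does not locate the first. It would be interesting to settle these cases, and to extend the calculation to open strings, where boundary couplings may bring logarithms to lower orders.

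\begin{thebibliography}{99}
\bibitem{ps91} J. Polchinski and A. Strominger, {\it Effective string theory}, Phys. Rev. Lett. {\bf 67} (1991) 1681.
\bibitem{lw04} M. L\"uscher and P. Weisz, {\it String excitation energies in SU(N) gauge theories beyond the free-string approximation}, hep-th/0406205.
\bibitem{d04} J. M. Drummond, {\it Universal subleading spectrum of effective string theory}, hep-th/0411017.
\bibitem{ak09} O. Aharony and E. Karzbrun, {\it On the effective action of confining strings}, arXiv:0903.1927.
\bibitem{afk11} O. Aharony, M. Field and N. Klinghoffer, {\it The effective string spectrum in the orthogonal gauge}, arXiv:1111.5757.
\bibitem{dfg12} S. Dubovsky, R. Flauger and V. Gorbenko, {\it Effective string theory revisited}, arXiv:1203.1054.
\bibitem{ak13} O. Aharony and Z. Komargodski, {\it The effective theory of long strings}, arXiv:1302.6257.
\bibitem{boot} J. Elias Mir\'o, A. L. Guerrieri, A. Hebbar, J. Penedones and P. Vieira, {\it Flux tube S-matrix bootstrap}, arXiv:1906.08098.
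\bibitem{bc23} F. Baffigo and M. Caselle, {\it Ising string beyond Nambu-Goto}, arXiv:2306.06966.
\bibitem{cooper} P. Cooper, S. Dubovsky, V. Gorbenko, A. Mohsen and S. Storace, {\it Looking for integrability on the worldsheet of confining strings}, arXiv:1411.0703.
\bibitem{chen} C. Chen, P. Conkey, S. Dubovsky and G. Hern\'andez-Chifflet, {\it Undressing confining flux tubes with $T\bar T$}, arXiv:1808.01339.
\bibitem{beg24} P. Baratella, J. Elias Mir\'o and E. Gendy, {\it Thermodynamics from the S-matrix reloaded, with applications to QCD and the confining flux tube}, arXiv:2408.06729.
\bibitem{cd16} P. Conkey and S. Dubovsky, {\it Four loop scattering in the Nambu-Goto theory}, arXiv:1603.00719.
\bibitem{lpss} J. Linzen, M. V. Polyakov, K. M. Semenov-Tian-Shansky and N. S. Sokolova, {\it Exact summation of leading infrared logarithms in 2D effective field theories}, arXiv:1811.12289; {\it Exact summation of leading logs around $T\bar T$ deformation of $O(N+1)$-symmetric 2D QFTs}, arXiv:2104.01038.
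\bibitem{sz16} F. A. Smirnov and A. B. Zamolodchikov, {\it On space of integrable quantum field theories}, arXiv:1608.05499.
\bibitem{cnst16} A. Cavagli\`a, S. Negro, I. M. Sz\'ecs\'enyi and R. Tateo, {\it $T\bar T$-deformed 2D quantum field theories}, arXiv:1608.05534.
\bibitem{meyer} H. B. Meyer, {\it Poincar\'e invariance in effective string theories}, hep-th/0602281.
\bibitem{kutasov} D. Kutasov, {\it String theory and the non-abelian Thirring model}, Phys. Lett. B {\bf 227} (1989) 68.
\bibitem{glm} B. Gerganov, A. LeClair and M. Moriconi, {\it On the beta function for anisotropic current interactions in 2D}, hep-th/0011189.
\bibitem{dijk} R. Dijkgraaf, {\it Chiral deformations of conformal field theories}, hep-th/9609022.
\bibitem{lz20} S. Li and J. Zhou, {\it Regularized integrals on Riemann surfaces and modular forms}, arXiv:2008.07503.
\bibitem{zhu} Y. Zhu, {\it Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. {\bf 9} (1996) 237.
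\bibitem{cardy} J. L. Cardy, {\it Logarithmic corrections to finite-size scaling in strips}, J. Phys. A {\bf 19} (1986) L1093.
\bibitem{agsz} I. Affleck, D. Gepner, H. J. Schulz and T. Ziman, {\it Critical behaviour of spin-$s$ Heisenberg antiferromagnetic chains}, J. Phys. A {\bf 22} (1989) 511.
\bibitem{dfg14} S. Dubovsky, R. Flauger and V. Gorbenko, {\it Flux tube spectra from approximate integrability at low energies}, arXiv:1404.0037.
\end{thebibliography}

\end{document}
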